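\documentclass[12pt,reqno]{amsart}
\usepackage[textwidth=468pt,textheight=648pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\gar}{\operatorname{ar}_{\mathrm{gen}}}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\wrap}{\operatorname{wrap}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\murk}{\mu\operatorname{rk}}
\title{Augmentation ranks of satellite knots}
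\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Schubert-type inequality for augmentation rank with an arbitrary satellite pattern. Suppose that the Alexander polynomial of the pattern link has $s\geq1$ simple nonzero roots in the axis variable. Then, for every companion and all but finitely many framings, the satellite operation multiplies the generic augmentation rank by at least $s+1$. This factor lies between the winding number and the wrapping number. As a consequence, knot contact homology detects the bridge number, and the meridional rank conjecture holds, for iterated satellites built from patterns of every possible winding and wrapping number. The proof deforms an abelian representation of the pattern group at all the simple roots at once. We also show that the loss at an exceptional framing can persist under iteration. For $N\geq1$, the $N$-fold Whitehead double of the square knot has augmentation rank $\lfloor 11\cdot2^{N-2}\rfloor$ and bridge number $12\cdot 2^{N-2}$.
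\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a knot $K\subset S^3$ with group $\pi_K$, let $\mr(K)$ be the least number of meridians that generate $\pi_K$, and let $b(K)$ be the bridge number. Cappell and Shaneson asked whether $\mr(K)=b(K)$ always holds \cite[Problem 1.11]{Kirby}. Cases of this meridional rank conjecture were proved by Boileau--Zieschang for Montesinos links \cite{BZ}, by Rost--Zieschang for torus links \cite{RZ}, and by Baader--Blair--Kjuchukova for links with large Coxeter quotients \cite{BBK}. Cornwell \cite{Cornwell} extracted from knot contact homology the augmentation rank $\ar(K)$, which satisfies
\begin{equation}\label{eq:chain}
 \ar(K)\leq\mr(K)\leq b(K).
\end{equation}

Satellites give a natural test of these lower bounds. By Schubert's theorem \cite{Schubert}, a satellite operation multiplies the bridge number of a nontrivial knot by at least the wrapping number of the pattern. One would like the two lower bounds in \eqref{eq:chain} to multiply as well.

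Earlier results of this kind concern two types of pattern. For closed braids, Cornwell--Hemminger \cite{CH} prove multiplicativity of augmentation rank when the braids describing the pattern and the companion both have augmentation rank equal to their number of strands. Boileau--Dutra--Jang--Weidmann \cite{BDJW} prove the conjecture for iterated braid satellites and connected sums of meridionally tame knots. Whitehead doubles were studied by Dutra \cite{Dutra} and by Gao--Gu--Li--Wang \cite{GGLW}, who prove that equality holds in \eqref{eq:chain} for all iterated untwisted doubles of two-bridge knots. Their construction places a direct sum of two representations on the companion, and solves the Whitehead relations explicitly on the span of the two meridian eigenlines.

We use the same way of gluing, with any number of summands. For a general pattern the relations cannot be solved explicitly, and our main task is to prove that enough solutions exist. We show that the Alexander polynomial supplies them.

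\subsection{Main results}

A \emph{pattern} is a knot $P$ in an unknotted solid torus $\V$, the exterior of an axis $C$. Write $w(P)\geq0$ for its winding number, $\wrap(P)$ for its wrapping number, and $P_n(K)$ for the $n$-twisted satellite of $K$. Let $\Delta_P(\mu,t)$ be the Alexander polynomial of the link $P\cup C$, where $\mu$ belongs to $P$ and $t$ to $C$. Let $s(P)$ be the number of simple roots of $\Delta_P(\mu,\cdot)$ in $\C^*$ for a transcendental number $\mu$. It does not depend on which one is chosen. Put
\[
 \omega(P)=\begin{cases}0&\text{if }s(P)=w(P)=0,\\ s(P)+1&\text{otherwise.}\end{cases}
\]
The \emph{generic augmentation rank} $\gar(K)$ is the largest $d$ such that augmentations of rank $d$ occur for infinitely many meridian eigenvalues. Thus $\gar(K)\leq\ar(K)$.

\begin{theorem}\label{thm:main}
For every pattern $P$ and every knot $K$,
\[
 \gar(P_n(K))\geq\omega(P)\,\gar(K)
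\]
for all but finitely many $n\in\Z$. Moreover, $w(P)\leq\omega(P)\leq\wrap(P)$. If the link $P\cup C$ is hyperbolic, the first inequality also holds with $2$ in place of $\omega(P)$.
\end{theorem}

The conclusion concerns the same invariant as the input, so the theorem can be iterated. To obtain equalities, we call a pattern \emph{$k$-sharp} if $\omega(P)=k\geq1$ and some meridian disc cuts $(\V,P)$ into a trivial $k$-string tangle. Let $\mathcal K$ be the class of knots with $\gar(K)=b(K)$. By \eqref{eq:chain}, these knots satisfy the meridional rank conjecture.

\begin{theorem}\label{thm:sharp}
The class $\mathcal K$ contains the unknot and all two-bridge knots, and is closed under connected sum. If $K\in\mathcal K$ and $P$ is $k$-sharp, then for all but finitely many $n$ we have $P_n(K)\in\mathcal K$ and
\[
 \ar(P_n(K))=\mr(P_n(K))=b(P_n(K))=k\,b(K).
\]
Every closed $k$-braid pattern is $k$-sharp. There are $k$-sharp patterns of winding number $w$ whenever $k\geq1$, $0\leq w\leq k$ and $w\equiv k\pmod 2$.
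\end{theorem}

Exceptional framings do occur, as the examples in \cite{CH,GGLW} show. In particular, the square knot $S$ belongs to $\mathcal K$, but its untwisted Whitehead double has augmentation rank at most $5$ and bridge number $6$ \cite[Theorem 1.3]{GGLW}. That paper leaves open the exact augmentation ranks of $\Wh(S)$ and of the further doubles. We compute them.

\begin{theorem}\label{thm:square}
We have $\ar(\Wh(S))=5$, and for every $N\geq2$,
\[
 \ar(\Wh^N(S))=11\cdot2^{N-2}=\tfrac{11}{12}\,b(\Wh^N(S)).
\]
\end{theorem}

Thus the second doubling more than doubles the augmentation rank, but no number of doublings makes up the initial loss.

These results do not settle the meridional rank conjecture, and we do not determine $\mr(\Wh^N(S))$ for $N\geq2$. The exceptional set in Theorem~\ref{thm:main} depends on $P$ and $K$ and is not explicit. In particular, that theorem does not contain the untwisted result of \cite{GGLW}.

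\subsection{Conventions and organization}

Knots and meridians are oriented, and representations are finite-dimensional over $\C$. We write $G_P=\pi_1(\V\setminus P)$, and $z,t\in G_P$ for the meridian and the longitude of $\V$. The group of $P_n(K)$ is the pushout of $G_P$ and $\pi_K$ under
\[
 z=m_K,\qquad t=\ell_Km_K^n,
\]
where $\ell_K$ is the preferred longitude. A meridian in $G_P$ always means a meridian of $P$.

Section~\ref{sec:gluing} reduces Theorem~\ref{thm:main} to the existence of a family of representations of $G_P$, and Section~\ref{sec:deform} constructs this family. Section~\ref{sec:bridge} proves Theorem~\ref{thm:sharp}. Section~\ref{sec:square} treats the square knot and is independent of Section~\ref{sec:deform}.

\section{Microlocal rank-one representations and satellites}\label{sec:gluing}

\subsection{Representations and augmentations}

A representation of $\pi_K$ or $G_P$ is called \emph{$\murk$-one} if a meridian acts by a conjugate of $\diag(\mu,1,\dots,1)$ with $\mu\neq1$. These are the diagonalizable $\murk$-one representations of \cite{GGLW}. The longitude acts on the $\mu$-eigenline by a scalar $\lambda$, and we call $(\mu,\lambda)$ the \emph{peripheral data}. By \cite{Cornwell}, augmentations of rank $d$ with $\mu\neq 1$ correspond to irreducible $d$-dimensional $\murk$-one representations of $\pi_K$. We work only with the representations.

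For a representation $\rho$ of a group on $V$, put
\[
 W_g=\im(\rho(g)-I),\qquad M(\rho)=\sum_gW_g.
\]
Since $W_{gh}\subset W_g+W_h$ and $W_{g^{-1}}=W_g$, it suffices to sum over a generating set. We call $\rho$ \emph{full} if $M(\rho)=V$ and there is no nonzero invariant vector. Direct sums of nontrivial irreducible representations are full.

\begin{lemma}\label{lem:full}
A full $\murk$-one representation of a knot group is irreducible.
\end{lemma}

\begin{proof}
The group is generated by the conjugates of a meridian $m$, so the translates of the line $W_m$ span $V$. An invariant subspace on which $m$ acts nontrivially contains $W_m$ and hence equals $V$. An invariant subspace on which $m$ acts trivially is fixed by the whole group and hence is zero.
\end{proof}

\begin{lemma}\label{lem:branches}
Let $d=\gar(K)$. There is a finite set $E\subset\C^*$, containing $1$, with the following property. Near each point of $\C^*\setminus E$ there is a holomorphic function $\lambda$ such that every $(\mu,\lambda(\mu))$ is the peripheral data of an irreducible $d$-dimensional $\murk$-one representation of $\pi_K$.
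\end{lemma}

\begin{proof}
By Chevalley's theorem these peripheral data form a constructible set. Its projection to the $\mu$-line is infinite, so it contains a cofinite subset of an irreducible curve dominating that line. Off a finite set of values of $\mu$, this subset is an unramified cover of the line.
\end{proof}

\subsection{Gluing and twisting}

The first part of the next lemma is the gluing used in \cite[Theorem 2.12]{GGLW}, stated for a general pattern.

\begin{lemma}\label{lem:glue}
\begin{enumerate}
\item Let $\rho$ be a full representation of $\pi_K$ on $U\oplus W$, where $U$ and $W$ are the image and kernel of $\rho(m_K)-I$. Let $\sigma$ be a representation of $G_P$ on $U$ with
\[
 \sigma(z)=\rho(m_K)|_U,\qquad\sigma(t)=\rho(\ell_Km_K^n)|_U.
\]
Then $\rho$ extends to a full representation of $\pi_{P_n(K)}$ in which $G_P$ acts on $U$ by $\sigma$ and the meridians in $G_P$ act trivially on $W$.
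\item For $i=1,2$, let $\rho_i$ be a full representation of $\pi_{K_i}$ on $U\oplus W_i$. Suppose that the two meridians act trivially on $W_i$, and act on $U$ by the same operator, which has no eigenvalue $1$. Extending each $\rho_i$ trivially gives a full representation of $\pi_{K_1\#K_2}$ on $U\oplus W_1\oplus W_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $G_P$ act on $W$ through $\pi_1(\V)=\langle t\rangle$, with $t$ acting by $\rho(\ell_K)|_W$. The two actions on $U\oplus W$ agree on $z$ and $t$. Fullness is inherited from $\rho$.

(2) The two actions agree on the common meridian, and $M(\rho_1)+M(\rho_2)$ is the whole space. An invariant vector lies in $W_1\oplus W_2$. Its $W_i$-component is $\rho_i$-invariant, so it vanishes.
\end{proof}

To apply (1), we must match all the eigenvalues of $z$ and $t$ with peripheral data of the companion. The following condition makes this possible.

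\begin{definition}\label{def:free}
Let $a\geq2$, or let $a=1$ and $w(P)\neq0$. A \emph{free family of rank $a$} for $P$ consists of a connected open set $\Omega\subset(\C^*\setminus\{1\})\times(\C^*)^{a-1}$, with coordinates $(\mu,\zeta_1,\dots,\zeta_{a-1})$, and holomorphic functions $z_j,t_j\colon\Omega\to\C^*$ for $0\leq j<a$, such that:
\begin{enumerate}
\item $z_j=\zeta_jz_0$ for $j\geq1$, and $\Omega$ contains a point with all $|\zeta_j|=1$;
\item at each point of $\Omega$ there is a $\murk$-one representation of $G_P$ on $\C^a$ with meridian eigenvalue $\mu$, sending $z$ to $\diag(z_j)$ and $t$ to $\diag(t_j)$.
\end{enumerate}
\end{definition}

The next argument is modeled on the proof of Thurston's hyperbolic Dehn filling theorem \cite{Thurston}.

\begin{proposition}\label{prop:twist}
If $P$ has a free family of rank $a$, then for every knot $K$ we have $\gar(P_n(K))\geq a\gar(K)$ for all sufficiently large $|n|$.
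\end{proposition}

\begin{proof}
Taking the determinant of $z$ gives $z_0^a\zeta_1\cdots\zeta_{a-1}=\mu^{w(P)}$, so no $z_j$ is constant. A nonzero holomorphic function on $\Omega$ cannot vanish at all points with $|\zeta_1|=\dots=|\zeta_{a-1}|=1$. We may therefore choose such a point $(\mu^*,\zeta^*)$ at which no $z_j$ lies in the set $E$ of Lemma~\ref{lem:branches}. Choose a branch $\lambda_j$ near the value of $z_j$ there. Near $(\mu^*,\zeta^*)$, write $\zeta_j=e^{\theta_j}$ and
\[
 \frac{t_j\,\lambda_0(z_0)}{t_0\,\lambda_j(z_j)}=e^{h_j(\mu,\theta)},\qquad1\leq j<a.
\]
The vector $\theta^*$ is purely imaginary. Fix a small disc about $\mu^*$ and a closed polydisc $B$ about $\theta^*$ on whose product $h$ and its derivatives are bounded.

Choose $\theta^{(n)}\in(2\pi i/n)\Z^{a-1}$ tending to $\theta^*$ as $|n|\to\infty$. For large $|n|$ and every $\mu$ in the disc, the map
\[
 \theta\longmapsto\theta^{(n)}+h(\mu,\theta)/n
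\]
is a contraction of $B$ into itself. At its fixed point $\zeta_j^n=e^{h_j}$, so the ratio $\lambda_j(z_j)z_j^n/t_j$ is independent of $j$. Multiplying the representation of $G_P$ by a character of $\pi_1(\V)$ makes this ratio $1$, and changes neither $z$ nor the meridians.

Now apply Lemma~\ref{lem:glue}(1) to the direct sum of the $a$ companion representations with peripheral data $(z_j,\lambda_j(z_j))$. The result is $\murk$-one of dimension $a\gar(K)$, and is irreducible by Lemma~\ref{lem:full}. Its meridian eigenvalue is an arbitrary point of the disc.
\end{proof}

\subsection{The pattern group}

We need a presentation of $G_P$ which records how its relations force $z$ and $t$ to commute.

\begin{lemma}\label{lem:presentation}
There is a presentation
\[
 G_P=\langle x_1,\dots,x_\nu,t\mid y_i=y_i',\ 1\leq i\leq\nu\rangle
\]
with the following properties.
\begin{enumerate}
\item The $x_i$ are meridians, and $z$ is a word in them. In the free group on the generators, each $y_i$ and $y_i'$ is conjugate to some $x_l$.
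\item The subgroup of $G_P$ generated by $y_1,\dots,y_\nu$ contains every $x_l$.
\item In the group ring of the free group,
\begin{equation}\label{eq:identity}
 tzt^{-1}-z=\sum_{i=1}^\nu L_i\bigl((y_i')^{\delta_i}-y_i^{\delta_i}\bigr)R_i.
\end{equation}
Here $\delta_i=\pm1$, the word $L_i$ is a product of elements $(y_l')^{\pm1}$ with $l<i$, and $R_i$ is a word with $L_iy_i^{\delta_i}R_i=z$ in $G_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $\V$ along a meridian disc meeting $P$ in $k\geq1$ points. Arrange the resulting tangle as $e$ cups, followed by a braid, followed by $e$ caps joining the first $2e$ strands in adjacent pairs. Let $x_1,\dots,x_k$ be the meridians at the initial disc, and let $x_{k+1},\dots,x_\nu$ be those of the cups, where $\nu=k+e$. Let $p_1,q_1,\dots,p_e,q_e,x_1',\dots,x_k'$ be the meridians just before the caps. By Artin's action, these are conjugates of the $x_l$, they generate the free group on the $x_l$, and
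\[
 z=x_1^{\varepsilon_1}\cdots x_k^{\varepsilon_k}
 =p_1q_1^{-1}\cdots p_eq_e^{-1}\,(x_1')^{\varepsilon_1}\cdots(x_k')^{\varepsilon_k}.
\]
The signs $\varepsilon_i$ are the orientations of the strands, and we insert half twists at the caps if necessary. The relations $y_i=y_i'$ are $p_i=q_i$ followed by $x_i'=tx_it^{-1}$.

In the last expression for $z$, replace $y_1,y_2,\dots$ by $y_1',y_2',\dots$, one at a time. The final word is $tzt^{-1}$, and the successive differences give \eqref{eq:identity}.
\end{proof}

\section{Deformations at roots of the Alexander polynomial}\label{sec:deform}

The aim of this section is the following result.

\begin{theorem}\label{thm:family}
If $s=s(P)\geq1$, then $P$ has a free family of rank $s+1$.
\end{theorem}

Burde \cite{Burde} and de Rham \cite{deRham} related roots of the Alexander polynomial to reducible representations. Deformations of reducible representations at simple roots are studied in \cite{HPS,HP,BAH}. Here we need to deform at $s$ roots simultaneously, keep the meridian a rank-one perturbation of the identity, and move the eigenvalues of $z$ independently.

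We use the following classical facts \cite{Torres}, where $w=w(P)$, the sign $\doteq$ means equality up to a signed monomial, and $\Delta(\mu)$ is the Alexander polynomial of $P$ as a knot in $S^3$:
\begin{equation}\label{eq:torres}
\begin{gathered}
 \Delta_P(\mu^{-1},t^{-1})\doteq\Delta_P(\mu,t),\\
 \Delta_P(1,t)\doteq\frac{t^w-1}{t-1},\qquad
 \Delta_P(\mu,1)\doteq\frac{\mu^w-1}{\mu-1}\Delta(\mu).
\end{gathered}
\end{equation}
Also, deleting the column of $x_1$ from the Fox matrix of the presentation in Lemma~\ref{lem:presentation} leaves a square matrix of determinant $\doteq(\mu-1)\Delta_P(\mu,t)$.

Fix a transcendental $\mu^\circ$ with $|\mu^\circ|=1$. Let $\tau_1^\circ,\dots,\tau_s^\circ$ be the simple nonzero roots of $\Delta_P(1/\mu^\circ,\cdot)$. By \eqref{eq:torres}, one of them can equal $1$ only if $w=0$.

\subsection{The reduced equations}

Let $e_0,\dots,e_s$ be the standard basis of $\C^{s+1}$. For a column vector $f$ and a row vector $g$, both of length $s$, set
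\[
 X(f,g)=I+\frac{\mu-1}{1+gf}\begin{pmatrix}1\\f\end{pmatrix}\begin{pmatrix}1&g\end{pmatrix}.
\]
Then $(f,g)$ are coordinates on the conjugacy class of $X(0,0)=\diag(\mu,1,\dots,1)$ near that matrix. For $\delta=\pm1$, the matrix $X(f,g)^\delta$ is given by the same formula with $\mu^\delta$ in place of $\mu$. Represent the free group by
\begin{equation}\label{eq:assignment}
 x_i\longmapsto X(f_i,g_i),\qquad
 t\longmapsto T=\begin{pmatrix}1&g_0\\f_0&\diag(\tau_1,\dots,\tau_s)\end{pmatrix},
\end{equation}
with the normalization $f_1=g_1=0$. We denote a word and its matrix by the same letter.

Let $F_j\in\C^\nu$ collect the $j$-th entries of $f_0,f_2,\dots,f_\nu$, and define $G_j$ from the $g_i$ in the same way. For small $F,G$, the matrices $y_i,y_i'$ have coordinates $f(y_i),g(y_i)$ and $f(y_i'),g(y_i')$. Define $\Phi_j,\Psi_j\in\C^\nu$ by
\[
 (\Phi_j)_i=f(y_i')_j-f(y_i)_j,\qquad(\Psi_j)_i=g(y_i')_j-g(y_i)_j.
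\]
The assignment is a representation of $G_P$ exactly when $\Phi=\Psi=0$. Conjugation by $\diag(1,h_1,\dots,h_s)$, with $|h_j|=1$, multiplies $F_j,\Phi_j$ by $h_j$ and $G_j,\Psi_j$ by $h_j^{-1}$. We call these factors \emph{weights}.

Suppose first that only $F_j$ is nonzero. The matrices then act on the lines $\C(e_0+ue_j)$ by affine maps of $u$. The map $x_i$ has multiplier $\mu^{-1}$ and fixed point $(f_i)_j$, and $t$ has multiplier $\tau_j$. By Fox calculus,
\[
 \Phi_j=A(\mu,\tau_j)F_j,
\]
where $A(\mu,\tau)$ is the square Fox matrix above, evaluated at $(\mu^{-1},\tau)$, with rows and columns rescaled by powers of $1-\mu^{-1}$. Likewise, if only $G_j$ is nonzero, then $\Psi_j=B(\mu,\tau_j)G_j$, where $B$ comes from the Fox matrix at $(\mu,\tau^{-1})$. By \eqref{eq:torres}, both determinants are nonvanishing multiples of $\Delta_P(\mu^{-1},\tau)$. Since the roots are simple,
\[
 A_j=A(\mu^\circ,\tau_j^\circ)\quad\text{and}\quad B_j=B(\mu^\circ,\tau_j^\circ)
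\]
have corank one. Choose vectors $\varphi_j,\psi_j$ spanning their kernels, and vectors $\varphi_j',\psi_j'$ outside their images.

Fix complements of the kernels, and write $F_j=\xi_j\varphi_j+F_j^\perp$ and $G_j=\eta_j\psi_j+G_j^\perp$. By the implicit function theorem, the conditions
\[
 \Phi_j\in\C\varphi_j',\qquad\Psi_j\in\C\psi_j'\qquad(1\leq j\leq s)
\]
determine $F^\perp,G^\perp$ as holomorphic functions of $(\xi,\eta,\mu,\tau)$ near $(0,0,\mu^\circ,\tau^\circ)$. The solution is unique, so it respects weights. Put $u_j=\xi_j\eta_j$. A power series of weight $h_j$ is $\xi_j$ times a power series in $u$, and similarly for $h_j^{-1}$ and $\eta_j$. Hence $F_j$ is divisible by $\xi_j$, $G_j$ is divisible by $\eta_j$, and
\begin{equation}\label{eq:reduced}
 \Phi_j=\xi_j\,\alpha_j(u,\mu,\tau)\,\varphi_j',\qquad
 \Psi_j=\eta_j\,\beta_j(u,\mu,\tau)\,\psi_j'.
\end{equation}
By Cramer's rule, $\alpha_j(0,\mu,\tau)$ and $\beta_j(0,\mu,\tau)$ depend only on $(\mu,\tau_j)$ and are nonvanishing multiples of $\Delta_P(\mu^{-1},\tau_j)$. So, for $\mu=\mu^\circ$, they have simple zeros at $\tau_j^\circ$. A second use of the implicit function theorem solves
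\[
 \alpha_1=\dots=\alpha_s=0
\]
for $\tau=\tau(u,\mu)$.

\subsection{The remaining equations}

We have used all the variables $\tau_j$, and the equations $\beta_j=0$ remain. They follow from \eqref{eq:identity}.

\begin{proposition}\label{prop:redundant}
Near $(u,\mu)=(0,\mu^\circ)$, we have $\beta_j(u,\mu,\tau(u,\mu))=0$ for every $j$.
\end{proposition}

We first make a computation with $2\times2$ matrices. Fix $j$, take $\mu=\mu^\circ$, $\tau=\tau^\circ$ and $F_j=\xi\varphi_j$ with $\xi\neq0$, and set the other $F_l$ and all $G_l$ to zero. This gives a lower triangular representation of $G_P$ on $\C e_0\oplus\C e_j$. Let $N_i$ be the derivative of $X(f,g)^{\delta_i}$ with respect to the $j$-th entry of $g$, taken at $y_i$, and put
\[
 H_i=\tr\bigl((T-I)L_iN_iR_i\bigr).
\]
We regard $H=(H_i)$ as a linear functional on $\C^\nu$.

\begin{lemma}\label{lem:H}
We have $H(\psi_j')\neq0$.
\end{lemma}

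\begin{proof}
Since $\im B_j$ is a hyperplane, it suffices to show that $H$ is nonzero and vanishes on $\im B_j$.

Perturb the assignment by setting $G_j=\epsilon G$ for an arbitrary $G\in\C^\nu$. Multiply \eqref{eq:identity} by $T-I$ and take traces. The left side becomes zero. Differentiate the right side at $\epsilon=0$, where $y_i=y_i'$. The derivative of $X^{\delta_i}$ in the $f$-direction is strictly lower triangular, so it contributes nothing to the trace. By weights, $d\Psi_j/d\epsilon=B_jG$ at $\epsilon=0$. Hence $H(B_jG)=0$.

Next let $v_i=e_0+f(y_i)_je_j$, which spans $W_{y_i}$, and let $v_i^\perp=\det(v_i,\cdot\,)$. Direct differentiation gives $N_i=(\mu^{\delta_i}-1)v_iv_i^\perp$. We have $R_i=y_i^{-\delta_i}L_i^{-1}z$ and $v_i^\perp y_i=v_i^\perp$. Also $z(T-I)=T-I$, because $T-I$ has image in $\C e_j$ and $z$ fixes $e_j$. Therefore
\[
 H_i=\frac{\mu^{\delta_i}-1}{\det L_i}\,\det\bigl(L_iv_i,(T-I)L_iv_i\bigr).
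\]
As $L_iv_i\notin\C e_j$, this vanishes exactly when $T$ fixes $L_iv_i$.

Note that $T\neq I$. Otherwise we would have a nonabelian affine representation of the group of the knot $P\subset S^3$, and $1/\mu^\circ$ would be a root of its Alexander polynomial \cite{Burde,deRham}. So the fixed vectors of $T$ form a line $\Lambda$.

Suppose $H=0$. If $v_l\in\Lambda$ for all $l<i$, then $L_i$ preserves $\Lambda$, and $H_i=0$ gives $v_i\in\Lambda$. By induction, every $v_i$ spans $\Lambda$, and in particular $\Lambda\neq\C e_j$. By Lemma~\ref{lem:presentation}(2), every $x_l$ preserves $\Lambda$. Applying this to $x_1$ gives $\Lambda=\C e_0$. Then all the generators preserve $\C e_0$, so $F_j=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:redundant}]
Put $\tau=\tau(u,\mu)$, so that $\Phi=0$. Then
\[
 (y_i')^{\delta_i}-y_i^{\delta_i}=\sum_{l=1}^s(\Psi_l)_i\,N_{il},
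\]
where $N_{il}$ is the derivative of $X(f(y_i),g)^{\delta_i}$ in the $l$-th entry of $g$, averaged over the segment from $g(y_i)$ to $g(y_i')$.

Let $Q_j$ be the characteristic polynomial of the matrix obtained from $T$ by deleting row and column $j$. Multiply \eqref{eq:identity} by $Q_j(T)$, which commutes with $T$, and take traces. By \eqref{eq:reduced}, we obtain
\[
 0=\sum_{l=1}^s\eta_l\beta_l\sum_{i=1}^\nu(\psi_l')_i\tr\bigl(Q_j(T)L_iN_{il}R_i\bigr).
\]
The inner sum has weight $h_l$, so it equals $\xi_lk_{jl}(u,\mu)$ for a holomorphic function $k_{jl}$. Thus
\begin{equation}\label{eq:linear}
 \sum_{l=1}^sk_{jl}\,u_l\,\beta_l=0,\qquad1\leq j\leq s.
\end{equation}

Let $l\neq j$, and set $\xi_j=\eta_j=0$. All the matrices are then block diagonal, with one block on $\C e_j$. The matrix $N_{il}$ vanishes on that block, and $Q_j(T)$ vanishes on the other by the Cayley--Hamilton theorem. Hence $k_{jl}$ is divisible by $u_j$.

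To compute $k_{jj}(0,\mu^\circ)$, take $\mu=\mu^\circ$ and let $\xi_j$ be the only nonzero coordinate of $(\xi,\eta)$. We are then in the situation of Lemma~\ref{lem:H}, and $N_{ij}=N_i$ is supported on $\C e_0\oplus\C e_j$. On this plane $(T-\tau_j^\circ I)(T-I)=0$, so
\[
 Q_j(T)=(T-I)\prod_{l\neq j}(\tau_j^\circ-\tau_l^\circ).
\]
The roots are distinct, so Lemma~\ref{lem:H} gives $k_{jj}(0,\mu^\circ)\neq0$.

Divide the $j$-th equation of \eqref{eq:linear} by $u_j$. We get a homogeneous linear system for $\beta$ with holomorphic coefficients, whose matrix at $(0,\mu^\circ)$ is diagonal and invertible. Hence $\beta=0$.
\end{proof}

\subsection{The eigenvalues on the boundary torus}

We now have $\murk$-one representations of $G_P$ depending holomorphically on $(\xi,\eta,\mu)$. Let $E_j$ be the sum of the generalized eigenspaces of $T$ for the eigenvalues near $\tau_j^\circ$. It is a line if $\tau_j^\circ\neq1$ and a plane if $\tau_j^\circ=1$. It is preserved by $z$, and
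\[
 D_j=\det\bigl((z-I)|_{E_j}\bigr)
\]
is a holomorphic function of $(u,\mu)$. When $\xi_j=\eta_j=0$, the vector $e_j\in E_j$ is fixed by $z$. Thus $D_j$ is divisible by $u_j$.

\begin{proposition}\label{prop:open}
The derivative $\partial D_j/\partial u_j$ is nonzero at $(0,\mu^\circ)$. Consequently, the map $(u,\mu)\mapsto(D_1,\dots,D_s,\mu)$ is biholomorphic near that point.
\end{proposition}

\begin{proof}
Set $\mu=\mu^\circ$ and $\xi_l=\eta_l=0$ for $l\neq j$. This reduces the problem to $2\times2$ matrices, so we take $s=1$ and drop the index $j$. We write $A^\circ$ for $A_j$ and $\alpha(\tau)$ for $\alpha(0,\mu^\circ,\tau)$.

\underline{Case 1, $\tau^\circ=1$.} Here $w=0$, so
\[
 z-I=\begin{pmatrix}O(u)&\eta(c'+O(u))\\ \xi(c+O(u))&O(u)\end{pmatrix},
 \qquad D=-cc'u+O(u^2)
\]
for constants $c,c'$. Consider \eqref{eq:assignment} with $G=0$ and with $F,\tau$ arbitrary. Then $z$ is lower triangular and unipotent. The lower left entry of \eqref{eq:identity} reads
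\begin{equation}\label{eq:case1}
 (\tau-1)z_{10}=\sum_i(\mu^{\delta_i}-1)(R_i)_{00}\,\Phi_i.
\end{equation}
The coefficients on the right are nonzero and independent of $F$ and $\tau$. Taking $\tau=1$ shows that this functional of $\Phi$ vanishes on $\im A^\circ$. It is therefore nonzero on $\varphi'$.

Now let $\tau$ vary, and take the $F$ with $\Phi=\xi\alpha(\tau)\varphi'$ given by \eqref{eq:reduced} at $\eta=0$. The right side of \eqref{eq:case1} has a simple zero at $\tau=1$. Hence $c\neq0$. The same argument with $F=0$, the upper right entry of \eqref{eq:identity}, and $\beta$ in place of $\alpha$ gives $c'\neq0$.

\underline{Case 2, $\tau^\circ\neq1$.} We change the normalization. When $G=0$, conjugating by a lower triangular unipotent matrix adds a constant to all the fixed points $f(y)$ and leaves $\Phi$ unchanged. Since $\tau\neq1$, we may use this to arrange $f_0=0$ instead of $f_1=0$. Then \eqref{eq:reduced} provides $f(\tau)=(f_1(\tau),\dots,f_\nu(\tau))$ with $\Phi=\alpha(\tau)\varphi'$. In the same way, $\psi$ provides a nonzero $g=(g_1,\dots,g_\nu)$ such that $x_i\mapsto X(0,g_i)$, $t\mapsto\diag(1,\tau^\circ)$ is a representation of $G_P$.

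For matrices $X(f_i,g_i)$ of any size, expand the word $z$ in products of the rank-one matrices $x_i-I$. To second order, the lower right block of $z-I$ is
\[
 Z(f,g)=\sum_{i,l}c_{il}f_ig_l,
\]
with scalars $c_{il}$ that do not depend on the size. After diagonalizing $T$ in our family, we have $x_i=X\bigl(\xi(f_i(\tau^\circ)+O(u)),\eta(g_i+O(u))\bigr)$. So
\[
 D=u\,Z(f(\tau^\circ),g)+O(u^2).
\]

To evaluate this coefficient, take an arbitrary $f\in\C^\nu$ and the $3\times3$ matrices
\[
 x_i\longmapsto X\left(\begin{pmatrix}f_i\\0\end{pmatrix},\begin{pmatrix}0&g_i\end{pmatrix}\right),
 \qquad t\longmapsto\diag(1,\tau,\tau^\circ).
\]
On $\C e_0\oplus\C e_1$ these restrict to the lower triangular assignment given by $f$. Modulo $\C e_1$ they induce the representation given by $g$. With $\gamma_i=(1,0,g(y_i))$, it follows that
\[
 (y_i')^{\delta_i}-y_i^{\delta_i}=(\mu^{\delta_i}-1)\,\Phi_i\,e_1\gamma_i.
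\]
By weights, the $(1,2)$ entry of $z$ is exactly $Z(f,g)$. Each $L_i$ fixes $e_1$, so the $(1,2)$ entry of \eqref{eq:identity} is
\begin{equation}\label{eq:case2}
 (\tau/\tau^\circ-1)\,Z(f,g)=\sum_iH_i'\,\Phi_i,\qquad H_i'=(\mu^{\delta_i}-1)\,\gamma_i(R_ie_2).
\end{equation}

The numbers $H_i'$ can be computed modulo $\C e_1$, so they are independent of $f$ and $\tau$. In that quotient $z$ commutes with $\diag(1,\tau^\circ)$ and hence fixes $e_2$. Thus $H_i'$ is a nonzero multiple of $\gamma_i(L_i^{-1}e_2)$. If all $H_i'$ vanished, induction on $i$ would show that every $y_i$ fixes $e_2$ in the quotient. Lemma~\ref{lem:presentation}(2) would then give $g=0$. So $H'\neq0$.

Taking $\tau=\tau^\circ$ in \eqref{eq:case2} shows that $H'$ vanishes on $\im A^\circ$, whence $H'(\varphi')\neq0$. For $f=f(\tau)$, the right side of \eqref{eq:case2} is $\alpha(\tau)H'(\varphi')$, which has a simple zero at $\tau^\circ$. Therefore $Z(f(\tau^\circ),g)\neq0$.
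\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Let $(\mu,z_0,\dots,z_s)$ be near $(\mu^\circ,(\mu^\circ)^w,1,\dots,1)$, with $z_0\cdots z_s=\mu^w$. By Proposition~\ref{prop:open}, we can solve
\[
 D_j=\begin{cases}z_j-1&\text{if }\tau_j^\circ\neq1,\\(z_0-1)(z_j-1)&\text{if }\tau_j^\circ=1\end{cases}
\]
holomorphically for $u$. Fix small nonzero $\xi_j$ and put $\eta_j=u_j/\xi_j$. Since $\det z=\mu^w$, the eigenvalues of $z$ in the resulting representation are $z_0,\dots,z_s$.

The functions $\mu$ and $\zeta_j=z_j/z_0$ are local coordinates on the set of such tuples, and $|\zeta_j|=1$ at the base point. Move to a nearby point with all $|\zeta_j|=1$ at which the $z_j$ are distinct. Near it, $z$ can be diagonalized holomorphically, and $t$ is diagonal in the same basis. This is a free family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All three inequalities involving $\omega(P)$ are trivial if $\omega(P)=0$. Otherwise $P$ has a free family of rank $\omega(P)$, by Theorem~\ref{thm:family} if $s(P)\geq1$ and by using characters if $s(P)=0$. Proposition~\ref{prop:twist} gives the main inequality.

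At a general point of the family, $z-I$ has rank $\omega(P)$. Since $z$ is a product of $\wrap(P)$ meridians and inverse meridians, $\omega(P)\leq\wrap(P)$. If $w\geq1$, then $\Delta_P(1,\cdot)$ has $w-1$ simple nonzero roots by \eqref{eq:torres}. They persist for $\mu$ near $1$, so $\omega(P)\geq w$.

Finally, suppose that $P\cup C$ is hyperbolic. By Thurston's deformation theorem \cite{Thurston,NZ}, there is a holomorphic family of $\mathrm{SL}_2(\C)$ representations, parametrized by $(v_1,v_2)$ near $0\in\C^2$, in which the meridian of $P$ and $z$ have eigenvalue ratios $e^{v_1}$ and $e^{v_2}$. Multiply by a character so that the meridian has eigenvalues $e^{v_1}$ and $1$. Near a point with $v_1\neq0$ and with $v_2$ nonzero and purely imaginary, this is a free family of rank $2$. Apply Proposition~\ref{prop:twist} again.
\end{proof}

\section{Bridge numbers of iterated satellites}\label{sec:bridge}

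We first construct sharp patterns that are not braids. Let $\beta\in B_k$ have a closure $\widehat\beta\subset\V$ with two components, of $p$ and $q$ strands, where $p\geq q$. Orient them in opposite directions. At the end of $\beta$, choose two adjacent strands from different components, and replace them by two turnbacks hooked together with $j$ full twists. The result is a pattern $P^{\beta,j}$ of winding number $p-q$, and it is the closure of a trivial $k$-string tangle. For the trivial $2$-braid and $j=\pm1$ it is a Whitehead pattern.

\begin{proposition}\label{prop:examples}
Suppose that $\gcd(p,q)=1$, or that $\beta=(\sigma_1\cdots\sigma_{p-1})(\sigma_{p+1}\cdots\sigma_{k-1})$. Then $P^{\beta,j}$ is $k$-sharp for all but finitely many $j$.
\end{proposition}

\begin{proof}
Let $\Delta_\beta(\mu,t)$ be the Alexander polynomial of $\widehat\beta\cup C$, with the variable $\mu$ on both oriented components of $\widehat\beta$. It is the characteristic polynomial of the reduced colored Burau matrix \cite{Morton}. At $\mu=1$ it is $(t^p-1)(t^q-1)/(t-1)$, which has $k-1$ simple roots when $\gcd(p,q)=1$. For the second braid in the statement it is, up to units and inversion of $\mu$,
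\[
 (t-1)\cdot\frac{t^p-\mu^p}{t-\mu}\cdot\frac{t^q-\mu^{-q}}{t-\mu^{-1}}.
\]
In both cases it has $k-1$ simple nonzero roots for transcendental $\mu$.

Changing a crossing of the clasp changes $j$ by one, and smoothing it gives $\widehat\beta$. The skein relation \cite{Hartley} therefore gives, in Conway's normalization,
\[
 \Delta_{P^{\beta,j}}=\Delta_{P^{\beta,0}}\pm j\,(\mu^{1/2}-\mu^{-1/2})\,\Delta_\beta.
\]
Fix a transcendental $\mu$ and divide by $j$. The $k-1$ simple roots persist for large $|j|$. Hence $k\leq\omega(P^{\beta,j})\leq\wrap(P^{\beta,j})\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Characters show that the unknot belongs to $\mathcal K$. A two-bridge knot has a curve of rank-two augmentations on which $\mu$ is nonconstant \cite[Theorem 4.6]{GGLW}, so it belongs to $\mathcal K$. Lemmas~\ref{lem:full}, \ref{lem:branches} and~\ref{lem:glue}(2) give
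\[
 \gar(K_1\#K_2)\geq\gar(K_1)+\gar(K_2)-1.
\]
Since $b(K_1\#K_2)\leq b(K_1)+b(K_2)-1$, the class is closed under connected sum.

Let $P$ be $k$-sharp and $K\in\mathcal K$. Put $K$ in minimal bridge position and replace it by $k$ parallel strands, with the twists for the framing placed along a monotone arc. At one maximum of $K$, replace the $k$ nested caps by the tangle of $P$. This tangle is trivial, so it can be drawn with exactly $k$ maxima. Together with Theorem~\ref{thm:main}, this gives
\[
 k\,b(K)\leq\gar(P_n(K))\leq\ar(P_n(K))\leq\mr(P_n(K))\leq b(P_n(K))\leq k\,b(K)
\]
for all but finitely many $n$.

A closed $k$-braid has winding and wrapping number $k$, so it is $k$-sharp. For $w<k$, apply Proposition~\ref{prop:examples} with $p=(k+w)/2$ and $q=(k-w)/2$.
\end{proof}

\begin{remark}
For $K\in\mathcal K$, the bridge number is also detected by a finite quotient. Take an irreducible $\murk$-one representation of dimension $b(K)$. It is defined over a finitely generated ring, in which we may invert a minor witnessing $M(\rho)=V$. Reduction modulo a maximal ideal gives a finite group that cannot be generated by fewer than $b(K)$ images of meridians.
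\end{remark}

\section{The Whitehead doubles of the square knot}\label{sec:square}

We use the presentations in \cite[Sections 2.2 and 6.1]{GGLW}. The Whitehead pattern group is generated by $t$ and two meridians $x_1,x_2$, with
\[
 tx_2t^{-1}=x_1,\qquad z=x_2x_1^{-1}x_2^{-1}x_1.
\]
The square knot has
\[
 \pi_S=\langle a,b,c\mid aba=bab,\ aca=cac\rangle,\qquad m_S=a,\qquad\ell_S=(ab)^3(ac)^{-3}.
\]
By Schubert's theorem, $b(\Wh^N(S))=3\cdot2^N$.

\subsection{The upper bound}

The proof of \cite[Proposition 6.1]{GGLW} shows that, in a representation of maximal size, $\ell_S$ acts trivially on $W_a$. We need a quantitative form of this fact, valid in every microlocal rank.

\begin{lemma}\label{lem:braid}
Let $A,B$ be invertible matrices with $ABA=BAB$, and let $J=W_A\cap W_B$. The restriction of $(AB)^3+A^3$ to $W_A$ has rank at most $2\dim J$.
\end{lemma}

\begin{proof}
Put $\alpha=A-I$ and $\beta=B-I$. The braid relation says that
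\[
 (A+\alpha\beta)\alpha=(B+\beta\alpha)\beta.
\]
The left side has image in $W_A$ and the right side in $W_B$, so both have image in $J$. Moreover, $A+\alpha\beta=AB-\beta$ and $B+\beta\alpha=BA-\alpha$. Hence, for $v\in W_A$ and $v'\in W_B$,
\[
 ABv\equiv\beta v,\qquad\alpha\beta v\equiv-Av,\qquad BAv'\equiv\alpha v'\pmod J.
\]
The matrix $D=ABA$ interchanges $W_A$ and $W_B$, so it preserves $J$, and $D^2=(AB)^3$. For $v\in W_A$, the first congruence gives $Dv\in\beta Av+J$. The other two give
\[
 D^2v\equiv A\cdot BA(\beta Av)\equiv A\alpha\beta Av\equiv-A^3v\pmod{J+AJ}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:upper}
Let $N\geq1$, let $\rho$ be any representation of $\pi_{\Wh^N(S)}$, and let $r=\dim W_m$ for a meridian $m$. Then
\[
 \dim M(\rho)\leq11\cdot2^{N-2}\,r.
\]
\end{proposition}

\begin{proof}
Let $U=W_{x_1}+W_{x_2}$ and $r'=\dim W_z$. Then $W_z\subset U$, so $r'\leq\dim U\leq2r$.

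First let $N=1$, so that $z=a$ and $t=\ell_S$. Put $d=\dim(W_a\cap W_b)+\dim(W_a\cap W_c)$. Since $M(\rho)=U+W_b+W_c$ and $a,b,c$ are conjugate,
\begin{equation}\label{eq:span}
 \dim M(\rho)\leq2r+2r'-d.
\end{equation}
By Lemma~\ref{lem:braid}, the operator $\rho(ab)^3-\rho(ac)^3$ has rank at most $2d$ on $W_a$. The element $(ac)^3$ commutes with $a$ and so preserves $W_a$. Therefore $\rho(t)-I$ has rank at most $2d$ on $W_a$.

The space $W_{x_2}\cap W_a$ has dimension at least $r+r'-\dim U$. Its vectors fixed by $t$ form a subspace of codimension at most $2d$. Since $\rho(t)W_{x_2}=W_{x_1}$, this subspace lies in $W_{x_1}\cap W_{x_2}$, which has dimension $2r-\dim U$. Thus $2d\geq r'-r$, and \eqref{eq:span} gives
\[
 \dim M(\rho)\leq\frac{5r+3r'}{2}\leq\frac{11r}{2}.
\]

For $N\geq2$, let $\rho'$ be the restriction to the companion group. By induction, $\dim M(\rho')\leq\kappa r'$ with $\kappa=11\cdot2^{N-3}$. We have $M(\rho)=U+M(\rho')$ and $W_z\subset U\cap M(\rho')$. Hence $\dim M(\rho)\leq2r+(\kappa-1)r'\leq2\kappa r$.
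\end{proof}

\subsection{The lower bound}

We use the following results of Gao--Gu--Li--Wang; see \cite[Lemma 2.10, Definition 2.15, Propositions 2.14 and 2.16, and Theorem 4.2]{GGLW}.

\begin{proposition}[\cite{GGLW}]\label{prop:GGLW}
There are subsets $\mathcal S_N\subset(\C^*)^2$, for $N\geq0$, with these properties.
\begin{enumerate}
\item If $N\geq1$ and $(x,l^2)\in\mathcal S_N$, the Whitehead pattern group has a $\murk$-one representation with $z\mapsto\diag(x,x^{-1})$ and $t\mapsto\diag(l,l^{-1})$, whose peripheral data $(\mu,\lambda)$ satisfy $(\mu,\lambda^2)\in\mathcal S_{N-1}$.
\item If $\pi_K$ has an irreducible $d$-dimensional $\murk$-one representation with $(\mu,\lambda^2)\in\mathcal S_N$, then $\ar(\Wh^N(K))\geq2^Nd$.
\item Suppose an irreducible curve in $(\C^*)^2$ has an ideal point where the first coordinate has a pole and the second has a zero of larger order. Then each $\mathcal S_N$ contains all but finitely many points of the curve.
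\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Proposition~\ref{prop:upper} with $r=1$ gives the upper bounds. Fix $N\geq1$. By Proposition~\ref{prop:GGLW}(3), there is a transcendental $x$ with $(x,-x^{-3})\in\mathcal S_N$. Multiply the representation in Proposition~\ref{prop:GGLW}(1) by a character of $\pi_1(\V)$ to obtain $\sigma$ with
\[
 \sigma(z)=\diag(x,x^{-1}),\qquad\sigma(t)=\diag(-x^{-3},1).
\]
The winding number is zero, so this does not change the peripheral data $(\mu,\lambda)$.

The trefoil group $\langle a,b\mid aba=bab\rangle$ has the character $\chi_x\colon a,b\mapsto x$, the irreducible representation
\[
 \kappa_x(a)=\begin{pmatrix}x&1\\0&1\end{pmatrix},\qquad
 \kappa_x(b)=\begin{pmatrix}1&0\\-x&x\end{pmatrix},
\]
and the representation $\vartheta_x=\chi_x^{-1}\otimes\operatorname{Sym}^2\kappa_x$. The image of $\kappa_x$ in $\mathrm{PGL}_2(\C)$ is generated by elements of infinite order. Its Zariski closure is therefore connected and irreducible, hence the whole group. So $\vartheta_x$ is irreducible. The eigenvalues are as follows.
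\[
\begin{array}{c|c|c|c}
 &\chi_x&\kappa_x&\vartheta_x\\\hline
 a&x&x,\ 1&x,\ 1,\ x^{-1}\\
 (ab)^3&x^6&-x^3&1
\end{array}
\]

For $N=1$, apply Lemma~\ref{lem:glue}(2) to $\kappa_x\oplus\kappa_{1/x}$ on $\langle a,b\rangle$ and $\chi_x\oplus\kappa_{1/x}$ on $\langle a,c\rangle$. We obtain a full five-dimensional representation of $\pi_S$ in which $a$ and $\ell_S$ act on $W_a$ by $\sigma(z)$ and $\sigma(t)$. Lemmas~\ref{lem:glue}(1) and~\ref{lem:full} give $\ar(\Wh(S))\geq5$.

For $N\geq2$, let $U$ have a basis $e_1,\dots,e_4$ on which $a$ acts by $\diag(x,x^{-1},x^{-1},x)$. On $\langle a,b\rangle$ take
\[
 \vartheta_x\oplus\kappa_{1/x}\oplus\kappa_x,
\]
with $e_1,e_3$ in the first summand, $e_2$ in the second, and $e_4$ in the third. On $\langle a,c\rangle$ take
\[
 \kappa_x\oplus\kappa_{1/x}\oplus\kappa_{1/x}\oplus\kappa_x,
\]
with $e_i$ in the $i$-th summand. Lemma~\ref{lem:glue}(2) gives a full representation of $\pi_S$ of dimension $4+3+4=11$, in which
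\[
 \ell_S|_U=\diag(-x^{-3},1,-x^3,1).
\]
Thus $a$ and $\ell_S$ act on $U$ as $z$ and $t$ do in $\sigma\oplus\sigma^*$, where $\sigma^*$ is the dual of $\sigma$. By Lemma~\ref{lem:glue}(1), the representation extends to $\pi_{\Wh(S)}$.

For the meridian $m$ of $\Wh(S)$, the space $W_m$ is now a plane. The meridian and longitude act on it by $\diag(\mu,\mu^{-1})$ and $\diag(\lambda,\lambda^{-1})$, and $(\mu,\lambda^2)\in\mathcal S_{N-1}$. Proposition~\ref{prop:GGLW}(1) and Lemma~\ref{lem:glue}(1) extend the representation once more, to $\pi_{\Wh^2(S)}$. The result is $\murk$-one of dimension $11$, and it is irreducible by Lemma~\ref{lem:full}. Its peripheral data $(\mu',\lambda')$ satisfy $(\mu',\lambda'^2)\in\mathcal S_{N-2}$. Proposition~\ref{prop:GGLW}(2) now gives $\ar(\Wh^N(S))\geq11\cdot2^{N-2}$.
\end{proof}

\end{document}
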